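\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{discussion}[equation]{}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\oH}{\overline{H}{}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{The cohomology of Gelfand--Zeitlin fibers via eigenbundles}
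\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlson and Lane computed the cohomology of the fibers of the unitary and
orthogonal Gelfand--Zeitlin systems. We give a short proof of their theorem,
including the degrees of the generators and the $2$-torsion. Over a fiber, the
eigenspaces of the corners of a matrix form stably trivial vector bundles, and
the fiber is built from the unit spheres of these bundles. Its cohomology then
follows from the Gysin sequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Gelfand--Zeitlin} (GZ) \emph{system} of Guillemin and
Sternberg~\cite{GS} assigns to a matrix in a coadjoint orbit of $\U(N)$ or
$\SO(N)$ the conjugacy classes of its upper-left corners. Its level sets are the
\emph{GZ fibers}. A generic fiber is a torus, and other manifolds appear when
eigenvalues of the corners coincide. The \emph{GZ pattern} of the fiber records
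these coincidences.

Cho--Kim--Oh~\cite{CKO} and Cho--Kim~\cite{CK} showed, in the unitary and
orthogonal cases respectively, that a GZ fiber is an iterated bundle of products
of spheres. Bouloc, Miranda, and Zung~\cite{BMZ} independently described the
unitary fibers as quotients of compact groups and decomposed them into direct
factors. Carlson and Lane~\cite{CL} expressed the fibers of both kinds as
balanced products, a description recently applied to torus actions by Choi and
Kim~\cite{ChoiKim}, and proved the following.

\begin{theorem}[Carlson--Lane]\label{thm:main}
Let $F$ be a GZ fiber.
\begin{enumerate}
\item If $F$ is unitary, $H^*(F;\Z)$ is an exterior algebra on classes of odd
degree.
\item If $F$ is orthogonal, $H^*(F;\Z[1/2])$ is an exterior algebra, and some
product of real Stiefel manifolds has the same cohomology groups as $F$ over
$\Z$ and over $\F_2$.
\end{enumerate}
\end{theorem}

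\noindent As in~\cite{CL}, an exterior generator in the second part may have
even degree, in which case it is a central element of square zero.
Theorems~\ref{thm:U} and~\ref{thm:O} below are the precise forms of the result
\cite[\S\S5.2--5.3]{CL}, which specify the generators and the Stiefel manifolds.

The proof in~\cite{CL} presents $F$ as an iterated pullback of homogeneous
bundles and shows that certain Serre spectral sequences collapse. In the unitary
case this is done by comparison with classifying spaces. The orthogonal case
requires an explicit analysis of maps between stabilizers, and then three
substantial inputs: the integral cohomology of Stiefel manifolds as computed by
\v{C}adek, Mimura, and Van\v{z}ura~\cite{CMV}, a transgression argument following
Eschenburg's work on biquotients, and a collapse criterion of
Borel~\cite{Borel}. The only other approach we know of is the Eilenberg--Moore
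description at the end of~\cite{CL}, which in the orthogonal case inverts~$2$.

The proof given here needs none of these. It rests on one observation. When a
matrix is enlarged by a row and a column within a GZ fiber, each eigenspace stays
the same, gains a distinguished vector, or loses a distinguished vector. The
eigenbundles are therefore \emph{stably trivial}. Since $F$ is built from their
sphere bundles, it remains to find the Euler classes. For a complex eigenbundle
the Euler class is a Chern class and vanishes, which settles the unitary case.
For a real eigenbundle it is either zero or twice the generator created at the
previous step, and the Gysin sequence can be solved by hand. The cohomology
groups of the Stiefel manifolds come out as a special case.

\begin{example}\label{ex:intro}
Suppose the corners of a skew-symmetric $9\times 9$ matrix have kernels of
dimensions $1,2,3,4,3,2,3,2,1$. Group the drops in this sequence as
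\[
4\to3,\qquad 3\to2,\qquad 3\to2\to1 .
\]
The factor of the GZ fiber belonging to the eigenvalue $0$ has the cohomology
groups of $S^3\times S^2\times V_2(\R^3)$, and modulo torsion its cohomology ring
is exterior on classes of degrees $3,2,3$. These three kinds of drop are the
three cases of the proof.
\end{example}

Several ingredients come from earlier work. The linear algebra of
Section~\ref{sec:fibers} is classical and underlies the towers
of~\cite{CKO,CK}; see also~\cite[\S4]{BMZ}. The decompositions in
Section~\ref{sec:factors} are those of~\cite[\S3.5]{CL}, with a shorter
derivation. Stable triviality has two precursors in~\cite[\S5]{CL}: the vanishing
of certain classifying maps in cohomology, and a multiplication map from the
orthogonal factor to a Stiefel manifold. For Stiefel manifolds themselves,
pairing spheres into copies of $V_2(\R^{2s+1})$ is due to
Borel~\cite[\S10]{Borel}, and the Gysin sequence is the method of~\cite{CMV}.
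Halving the vertical Euler class of an even-dimensional sphere bundle is a
standard device, used for instance in~\cite{BC}. Our contribution is to run the
whole argument on the eigenbundles, where these elementary tools suffice.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:fibers} determines the ways to add a row and a column to a
matrix within a GZ fiber. Section~\ref{sec:structure} follows the eigenspaces
through this process and splits the fiber into towers of sphere bundles.
Section~\ref{sec:cohomology} computes the cohomology, first in the unitary case
and then in the orthogonal case.

\section{Gelfand--Zeitlin fibers and bordered matrices}\label{sec:fibers}

In this section we fix notation common to the two cases and then describe one
stage of a GZ fiber in each.

\subsection{Set-up in both cases}

\begin{definition}
In the \emph{unitary case}, let $G(k)=\U(k)$ and let $\mathcal H_k$ be the space
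of Hermitian $k\times k$ matrices. In the \emph{orthogonal case}, let
$G(k)=\SO(k)$ and let $\mathcal H_k=i\,\mathfrak{so}(k)$ be the space of purely
imaginary Hermitian matrices. Conjugation on $\mathcal H_k$ is the coadjoint
representation of $G(k)$. Write $A_j$ for the upper-left $j\times j$ corner of a
matrix $A$. Fix $\Xi\in\mathcal H_N$ and put
\[
F_k=\{A\in\mathcal H_k : A_j\text{ is $G(j)$-conjugate to }\Xi_j
\text{ for all }j\le k\}.
\]
Then $F_0$ is a point, and $F=F_N$ is the \emph{GZ fiber} through $\Xi$.
\end{definition}

\begin{discussion}[Labels and eigenbundles]
A \emph{label} is an eigenvalue $\mu$ of some $\Xi_k$, required to be nonnegative
in the orthogonal case. Put $\K_\mu=\R$ for the label $0$ in the orthogonal case,
and $\K_\mu=\C$ otherwise. The \emph{eigenbundle} $E_k(\mu)\to F_k$ has fiber
\[
E_k(\mu)_A=\{x\in\K_\mu^k: Ax=\mu x\}.
\]
Its rank $d_k(\mu)$ is the multiplicity of $\mu$ in $\Xi_k$. On the orbit of
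$\Xi_k$, projection to an eigenspace of $A$ is a fixed polynomial in $A$, so
$E_k(\mu)$ is the restriction of a smooth vector bundle on that orbit.
\end{discussion}

\begin{discussion}[Widths]
We call $0=d_0(\mu),d_1(\mu),\dots,d_N(\mu)$ the \emph{widths} of $\mu$. By
interlacing, each step $d_k(\mu)\to d_{k+1}(\mu)$ is an \emph{ascent} by one, a
\emph{descent} by one, or \emph{level}. In the orthogonal case
$d_k(0)\equiv k\pmod 2$, so the label $0$ has no level steps. In the GZ patterns
of~\cite{CL}, $d_k(\mu)$ counts the vertices of value $\mu$ in row $k$, and a
descent $d\to d-1$ is a trapezoid of width $d$ narrowing upward.
\end{discussion}

\begin{notation}\label{not:border}
We write an element of $\mathcal H_{k+1}$ whose corner $A$ lies in $F_k$ as
\[
A'=\begin{bmatrix}A& iv\\ -iv^*&c\end{bmatrix},
\qquad v\in\C^k,\quad c\in\R .
\]
In the orthogonal case $v$ is real and $c=0$. For any real $\mu$, let $v_\mu$ be
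the orthogonal projection of $v$ to $\ker(A-\mu)\subseteq\C^k$. Let $c_k$ and
$r_k(\mu)$ be the values of $c$ and $\|v_\mu\|$ for $A'=\Xi_{k+1}$.
\end{notation}

\subsection{The unitary case}

\begin{lemma}\label{lem:border-U}
The matrices $A'$ and $\Xi_{k+1}$ have the same characteristic polynomial if and
only if $c=c_k$ and $\|v_\mu\|=r_k(\mu)$ for all $\mu$. In the unitary case these
conditions therefore define $F_{k+1}$.
\end{lemma}

\begin{proof}
Taking a Schur complement gives
\[
\frac{\det(t-A')}{\det(t-A)}=t-c-v^*(t-A)^{-1}v
=t-c-\sum_\mu\frac{\|v_\mu\|^2}{t-\mu}.
\]
The denominator on the left is $\det(t-\Xi_k)$, and partial fraction expansions
are unique.
\end{proof}

\subsection{The orthogonal case}

Here $\bar A=-A$, so complex conjugation exchanges the eigenspaces of $\mu$ and
$-\mu$, and $v$ is real exactly when $v_{-\mu}=\overline{v_\mu}$ for all $\mu$.
Choosing $v$ thus amounts to choosing one vector $v_\mu\in E_k(\mu)_A$ for each
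label $\mu\ge0$.

\begin{lemma}\label{lem:border-O}
In the orthogonal case, $F_{k+1}$ is defined by the conditions
$\|v_\mu\|=r_k(\mu)$ for all labels $\mu$, with one exception. If the widths of
$0$ descend from $d_k(0)=1$ to $d_{k+1}(0)=0$, the condition on $v_0$ becomes
$v_0=\sigma(A)$ for a smooth section $\sigma$ of $E_k(0)$ of norm $r_k(0)>0$.
\end{lemma}

\begin{proof}
Real skew-symmetric matrices are orthogonally conjugate exactly when their
characteristic polynomials agree. By Lemma~\ref{lem:border-U}, the norm
conditions thus say that $A'$ and $\Xi_{k+1}$ are $\mathrm O(k+1)$-conjugate. If
$d_{k+1}(0)>0$, they are then $\SO(k+1)$-conjugate, because the reflection along
a real kernel vector of $A'$ commutes with $A'$.

If $d_{k+1}(0)=0$, then $d_k(0)=1$. The norm conditions give
$\Pf(A'/i)=\pm\Pf(\Xi_{k+1}/i)\ne0$, and since $\Pf(gCg^\top)=\det(g)\Pf(C)$,
conjugacy under $\SO(k+1)$ holds exactly when the sign is $+$. Now $\Pf(A'/i)$ is
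a linear form $\ell_A(v)$ depending smoothly on $A$. Conjugation by the
reflection along the line $E_k(0)_A$ fixes $A$ and $v-v_0$, and negates $v_0$ and
the Pfaffian. Hence $\ell_A(v)=\ell_A(v_0)$. So exactly one of the two vectors of
norm $r_k(0)$ in this line is allowed, namely the solution $\sigma(A)$ of
$\ell_A(v_0)=\Pf(\Xi_{k+1}/i)$.
\end{proof}

\section{The structure of the eigenbundles}\label{sec:structure}

We now compare consecutive eigenbundles. Each label turns out to evolve
independently of the others, and this splits the fiber as a product. Pullbacks of
bundles are left implicit.

\subsection{Passing from one row to the next}

\begin{lemma}\label{lem:eigen}
Let $\mu$ be a label, and regard $\K_\mu^k$ as a subspace of $\K_\mu^{k+1}$. The
following hold over $F_{k+1}$.
\begin{enumerate}
\item If $r_k(\mu)>0$, then $E_{k+1}(\mu)$ is the orthogonal complement of
$v_\mu$ in $E_k(\mu)$.
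\item If $r_k(\mu)=0$, then $E_{k+1}(\mu)$ is either $E_k(\mu)$ or the orthogonal
sum of $E_k(\mu)$ and a trivial line bundle.
\end{enumerate}
In particular, $r_k(\mu)>0$ exactly at the descents of $\mu$.
\end{lemma}

\begin{proof}
A vector $(x,y)\in\K_\mu^k\oplus\K_\mu$ lies in $E_{k+1}(\mu)_{A'}$ if and only if
\[
(A-\mu)x+iyv=0\qquad\text{and}\qquad -iv^*x+(c-\mu)y=0 .
\]
The solutions with $y=0$ are the vectors of $E_k(\mu)_A$ orthogonal to $v_\mu$.
Projecting the first equation to $\ker(A-\mu)$ gives $yv_\mu=0$, so if
$v_\mu\neq0$ there are no other solutions.

If $v_\mu=0$, then $E_k(\mu)$ is the kernel of the linear form $y$ on
$E_{k+1}(\mu)$. Either the two bundles have the same rank and coincide, or the
orthogonal complement of this kernel is a line bundle, which $y$ trivializes.
\end{proof}

\subsection{Towers and direct factors}\label{sec:factors}

For a vector bundle $\xi$ over $\K=\R$ or $\C$ with an inner product, let
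$S(\xi)$ be its unit sphere bundle. Let $\xi'\to S(\xi)$ be the bundle whose
fiber at a unit vector $x$ is $x^\perp$. Then $\xi'\oplus\K\cong\xi$ over
$S(\xi)$.

\begin{construction}\label{con:tower}
Let $0=d_0,d_1,\dots,d_N$ be nonnegative integers with $|d_{k+1}-d_k|\le1$, and
with no level steps if $\K=\R$. Starting from a point $X_0$ with the zero bundle
$\xi_0$, define $\K$-vector bundles $\xi_k\to X_k$ of rank $d_k$ by
\[
(X_{k+1},\xi_{k+1})=
\begin{cases}
(X_k,\ \xi_k\oplus\K)&\text{at an ascent},\\
(X_k,\ \xi_k)&\text{at a level step},\\
(S(\xi_k),\ \xi_k')&\text{at a descent},
\end{cases}
\]
except that at a real descent $1\to0$ we take $(X_k,0)$. We call $X=X_N$ the
\emph{tower} of the sequence. Each $X_k$ is a compact connected manifold, and by
induction \emph{each $\xi_k$ is stably trivial over $\K$}.
\end{construction}

\begin{theorem}\label{thm:product}
The fiber $F$ is diffeomorphic to $\prod_\mu X(\mu)$, where $\mu$ runs over the
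labels and $X(\mu)$ is the tower over $\K_\mu$ of the widths of $\mu$.
\end{theorem}

\begin{proof}
We show by induction that $F_k$ is a submanifold of $\mathcal H_k$ diffeomorphic
to $\prod_\mu X_k(\mu)$, with $E_k(\mu)$ isometric to the pullback of
$\xi_k(\mu)$. This is trivial for $k=0$. By Lemmas~\ref{lem:border-U},
\ref{lem:border-O}, and~\ref{lem:eigen}, a point of $F_{k+1}$ is a point of $F_k$
together with a unit vector $v_\mu/r_k(\mu)\in E_k(\mu)$ for each label that
descends at this step, a real descent $1\to0$ excepted. So $F_{k+1}$ is the fiber
product of these sphere bundles. They are pulled back from distinct factors of
$F_k$, so their fiber product is $\prod_\mu X_{k+1}(\mu)$.
Lemma~\ref{lem:eigen} identifies $E_{k+1}(\mu)$ with $\xi_{k+1}(\mu)$.
\end{proof}

In the orthogonal case we write $F_\SO=X(0)$ and $F_\U=\prod_{\mu>0}X(\mu)$, so
that $F\cong F_\U\times F_\SO$. The next proposition shows that these are the
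factors so named in~\cite{CL}, and identifies the Stiefel manifolds among the
towers.

Ignoring level steps, cut a sequence of widths into \emph{hills}. The $p$th hill
is a maximal run of ascents, ending at width $M_p$, followed by a maximal run of
descents, ending at width $m_p$. The last run of descents may be empty.

\begin{proposition}\label{prop:balanced}
Let $G(d)$ be $\U(d)$ if $\K=\C$ and $\SO(d)$ if $\K=\R$, with $G(0)$ trivial.
The tower of a sequence with $r$ hills is the balanced product
\[
G(M_1)\times_{G(m_1)}G(M_2)\times_{G(m_2)}\cdots
\times_{G(m_{r-1})}G(M_r)/G(m_r).
\]
In particular, the tower of a single hill is the Stiefel manifold
$G(M_1)/G(m_1)$.
\end{proposition}

\begin{proof}
Let $P_k\to X_k$ be the principal $G(d_k)$-bundle of orthonormal frames of
$\xi_k$, using positive frames for the induced orientations if $\K=\R$. An ascent
replaces $P_k$ by $P_k\times_{G(d_k)}G(d_k+1)$. A descent keeps the total space
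$P_k$ and restricts the group to $G(d_k-1)$, because a frame consists of its last
vector $x$ and a frame of $x^\perp$. (At a real descent $1\to 0$ both groups are
trivial and nothing changes.) Finally, $X=P_N/G(d_N)$.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

Coefficients are integral unless indicated, and $\oH^*$ denotes cohomology modulo
torsion. For an abelian group $H$ we write ${}_2H=\{h\in H:2h=0\}$.

\subsection{The Gysin sequence}\label{sec:gysin}

Besides the K\"unneth and universal coefficient theorems, we use only the
following textbook facts~\cite[\S\S4, 9--12, 14]{MS}. Let $\xi$ be an oriented
real vector bundle of rank $d\ge2$ over a compact connected manifold $B$, with
sphere bundle $\pi\colon S\to B$. Over $\Z$ or $\F_2$ there is an exact sequence
\[
\cdots\longrightarrow H^{j-d}(B)\xrightarrow{\ e(\xi)\ }H^j(B)
\xrightarrow{\ \pi^*\ }H^j(S)\xrightarrow{\ \pi_!\ }H^{j-d+1}(B)
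\xrightarrow{\ e(\xi)\ }\cdots
\]
whose maps are $H^*(B)$-linear up to sign. On $H^{d-1}(S)$, the map $\pi_!$ is
evaluation on a fiber. In every degree it is a coboundary map followed by the
inverse Thom isomorphism, so it commutes up to sign with the Bockstein
$\beta\colon H^j(-;\F_2)\to H^{j+1}(-)$. The image of $\beta$ is
${}_2H^{j+1}(-)$. By exactness, $e(\xi)=0$ if and only if $\pi_!z=1$ for some
$z\in H^{d-1}(S)$, and then $H^*(S)$ is a free module
\begin{equation}\label{eq:free}
H^*(S)=H^*(B)\oplus H^*(B)\,z .
\end{equation}

The Euler class $e$ is multiplicative under direct sums, vanishes when there is a
nowhere-zero section, and reduces modulo $2$ to the top Stiefel--Whitney class.
For a complex bundle it is the top Chern class, and for $TS^{2s}$ it evaluates
to~$2$. The positive-degree Stiefel--Whitney classes of a stably trivial real
bundle vanish, as do the positive-degree Chern classes of a stably trivial
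complex bundle.

\subsection{Cohomology of unitary fibers}

\begin{theorem}\label{thm:U}
The cohomology ring of a unitary GZ fiber is exterior, with one generator of
degree $2d-1$ for each descent $d\to d-1$ of each label. The same holds for the
factor $F_\U$ of an orthogonal GZ fiber, using the positive labels.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:product} and the K\"unneth theorem, it suffices to treat a
complex tower. Suppose $H^*(X_k)$ is exterior and the next step is a descent
$d\to d-1$. Since $\xi_k$ is stably trivial, $e(\xi_k)=c_d(\xi_k)=0$. By
\eqref{eq:free}, $H^*(X_{k+1})$ is free over $H^*(X_k)$ on $1$ and a class $z$ of
degree $2d-1$. It is thus torsion-free, and $2z^2=0$ gives $z^2=0$. Hence
$H^*(X_{k+1})\cong H^*(X_k)\otimes\Lambda[z]$.
\end{proof}

\subsection{Cohomology of orthogonal fibers}

It remains to treat the real tower $F_\SO$.

\begin{notation}
In a real tower, two consecutive descents $2s+1\to2s\to2s-1$ with $s\ge1$ form a
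\emph{double descent}. By parity, distinct double descents do not overlap. Every
other descent $d\to d-1$ with $d\ge2$ is \emph{single}. Let $Y$ be the product of
one sphere $S^{d-1}$ for each single descent and one manifold of orthonormal
$2$-frames $V_2(\R^{2s+1})$ for each double descent. Let
$Q_p=\SO(M_p)/\SO(m_p)$ be the Stiefel manifold of the $p$th hill.
\end{notation}

\begin{theorem}\label{thm:O}
Let $X$ be a real tower, for instance $F_\SO$. The torsion of $H^*(X)$ is
annihilated by $2$, and there are isomorphisms of graded groups
\[
H^*(X;R)\cong H^*(Y;R)\cong H^*\Big(\prod_pQ_p;R\Big),\qquad R=\Z,\ \F_2 .
\]
The rings $\oH^*(X)$ and $\bigotimes_p\oH^*(Q_p)$ are both exterior, with one
generator of degree $d-1$ for each single descent from $d$ and one of degree
$4s-1$ for each double descent from $2s+1$.
\end{theorem}

The following lemma handles the descents that begin at an odd width.

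\begin{lemma}\label{lem:odd}
Let $B$ be a compact connected manifold such that $2$ annihilates the torsion of
$H=H^*(B)$. Let $\xi\to B$ be a stably trivial real bundle of rank $2s+1\ge3$,
and put $S=S(\xi)$ and $W=S(\xi')$.
\begin{enumerate}
\item $H^*(S)$ is free over $H$ on $1$ and a class $u$ of degree $2s$ with
$e(\xi')=2u$ and $2u^2=0$.
\item $H^*(W)\cong H^*\big(B\times V_2(\R^{2s+1})\big)$ as graded groups, and $2$
annihilates the torsion. Moreover, $\oH^*(W)$ is free over $\oH^*(B)$ on $1$ and
a class $q$ of degree $4s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orient $\xi$, and hence the vertical tangent bundle $\xi'$ of $S\to B$. As
$\xi'$ is stably trivial, $w_{2s}(\xi')=0$, so $e(\xi')=2u$ for some integral
class $u$. On a fiber, $\xi'$ restricts to $TS^{2s}$, so $u$ evaluates to $1$
there. By \eqref{eq:free}, $H^*(S)=H\oplus Hu$, and $2$ annihilates its torsion.
The complex bundle $\xi'\otimes\C$ is also stably trivial, so
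\[
4u^2=e(\xi'\oplus\xi')=\pm c_{2s}(\xi'\otimes\C)=0 .
\]
Thus $u^2$ is torsion, and $2u^2=0$.

(2) By (1), multiplication by $e(\xi')$ on $H\oplus Hu$ is $a+bu\mapsto2au$. The
Gysin sequence of $\pi\colon W\to S$ therefore reduces to
\begin{equation}\label{eq:short}
0\longrightarrow H\oplus(H/2H)u\xrightarrow{\ \pi^*\ }H^*(W)
\xrightarrow{\ \pi_!\ }{}_2H\oplus Hu\longrightarrow0 .
\end{equation}
In each degree the right-hand group is a sum of copies of $\Z$ and $\Z/2$. To
split the sequence additively, it thus suffices to lift each element $h$ of order
$2$ to an element of order $2$. Write $h=\beta x$ with $x\in H^*(S;\F_2)$. Since
$w_{2s}(\xi')=0$, the map $\pi_!$ is surjective over $\F_2$, say
$x=\pi_!\tilde x$. Then $\beta\tilde x$ is the required lift. Hence
\[
H^j(W)\cong H^j\oplus\big(H^{j-2s}/2H^{j-2s}\big)\oplus{}_2H^{j-2s+1}
\oplus H^{j-4s+1},
\]
and $2$ annihilates the torsion. For $B$ a point, this says that the nonzero
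cohomology groups of $V_2(\R^{2s+1})$ are $\Z$, $\Z/2$, $\Z$ in degrees $0$,
$2s$, $4s-1$. For general $B$, the right side is then the K\"unneth formula for
$H^j\big(B\times V_2(\R^{2s+1})\big)$.

Being split, \eqref{eq:short} stays exact modulo torsion, where it becomes a
sequence of $\oH^*(B)$-modules
\[
0\longrightarrow\oH^*(B)\longrightarrow\oH^*(W)\longrightarrow
\oH^*(B)\,u\longrightarrow0 .
\]
So $1$ and any class $q$ with $\pi_!q=u$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
We climb the tower, taking each double descent in one step. The space changes
only at single and double descents. Let $B=X_k$ be the space before such a step,
and assume inductively that $2$ annihilates the torsion of $H^*(B)$. There are
three cases.
\begin{itemize}
\item \emph{A single descent from an even width $d$.} The preceding step is an
ascent, since a descent $d+1\to d$ would make this one part of a double descent.
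So $\xi_k$ has a nowhere-zero section, $e(\xi_k)=0$, and \eqref{eq:free} applies,
with new generator $z$ of odd degree $d-1$.
\item \emph{A single descent from an odd width $d$.} Lemma~\ref{lem:odd}(1)
applies, with new generator $u$ of degree $d-1$.
\item \emph{A double descent from $2s+1$.} Lemma~\ref{lem:odd}(2) applies, with
new generator $q$ of odd degree $4s-1$.
\end{itemize}
In each case the new space has the cohomology groups of the product of $B$ with
the corresponding factor of $Y$, and $2$ again annihilates the torsion. Modulo
torsion, its cohomology is free over $\oH^*(B)$ on $1$ and the new generator.
That generator squares to zero modulo torsion, as $2z^2=2u^2=2q^2=0$. So the step
tensors $\oH^*(B)$ with an exterior algebra on one generator.

By the K\"unneth theorem, the cohomology groups of a product of compact manifolds
depend only on those of the factors. Induction therefore gives
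$H^*(X)\cong H^*(Y)$, along with the claims about the torsion and about
$\oH^*(X)$.

By Proposition~\ref{prop:balanced}, $Q_p$ is itself a real tower, and its single
and double descents are those of the $p$th hill of $X$. Applying what we have
just proved to each $Q_p$ gives $H^*(\prod_pQ_p)\cong H^*(Y)$ and the description
of $\bigotimes_p\oH^*(Q_p)$. The isomorphisms over $\F_2$ follow from those over
$\Z$ by the universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part is contained in Theorem~\ref{thm:U}. For the second, $H^*(F_\U)$
is free abelian, so $H^*(F)\cong H^*(F_\U)\otimes H^*(F_\SO)$ as rings. By
Theorems~\ref{thm:U} and~\ref{thm:O}, inverting $2$ kills the torsion and leaves
the exterior algebra $H^*(F_\U)\otimes\oH^*(F_\SO)\otimes\Z[1/2]$. By the same
theorems, $F$ has the integral cohomology groups, and hence the mod-$2$
cohomology groups, of the product of the $Q_p$ with one sphere
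$S^{2d-1}=V_1(\R^{2d})$ for each descent $d\to d-1$ of a positive label.
\end{proof}

\begin{remark}
Stable triviality also controls the tangent bundle. Since
$TS(\xi)\oplus\R\cong TB\oplus\xi$ for any $\xi\to B$, every tower is stably
parallelizable, and hence so is every unitary or orthogonal GZ fiber.
\end{remark}

\end{document}
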